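\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\PSK}{\mathrm{PSK}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gn}{\mathsf{n}}

\begin{document}
\title{When Is Phase Shift Keying Optimal for Channels with Phase-Quantized Output?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find a capacity-achieving input of the complex Gaussian channel with an $M$-sector phase quantizer at every signal-to-noise ratio (SNR), for all sufficiently large $M$. Outside one SNR interval of length at most $e^{-\sqrt M}$, an $M$-ary phase shift keying (PSK) at full power is optimal. Its points need not lie on the sector bisectors, contrary to a theorem of Bernardo, Zhu and Evans. As the SNR grows they travel repeatedly between the bisectors and the boundaries, following an explicit rule. The exceptional interval cannot be removed. For a set of $M$ of density exactly $1/4$, there are SNRs at which no constant-modulus input achieves capacity, while two interlaced PSK rings do. For a set of $M$ of density $3/4$, a suitably rotated PSK is optimal at every SNR. An explicit criterion separates the two cases.
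\end{abstract}

\section{Introduction}

A receiver that records only the sector containing each sample can be built from comparators and needs no gain control \cite{SM}. To design codes for such a receiver, one would like to know the input distribution that achieves capacity.

For the coarsest quantizers the answer is known. Antipodal signaling is optimal for the real Gaussian channel with a sign quantizer \cite{SDM}, and QPSK is optimal with one bit per quadrature component \cite{KF}. For $M=2^b$ sectors, Bernardo, Zhu and Evans \cite[Theorem 1]{BZE} state that capacity is achieved at every SNR by the $M$-PSK on the sector bisectors. The statement was carried over to fading channels in \cite{BZE2} and underlies later work on polar quantizers \cite{BZE3} and analog combining \cite{BZEE}. Gursoy \cite{Gur} had earlier expanded the rate of hard-detected $M$-PSK at zero SNR and found that it is not concave there when $M=3$. A recent preprint \cite{MIMO} proves low-power optimality of PSK for a different model, a rotationally symmetric one-bit MIMO channel.

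In this paper we solve the problem for all large $M$ and all SNRs. The statement of \cite{BZE} turns out to be false for every large $b$, so two questions arise: is \emph{some} PSK always optimal, and with which rotation? Theorem~\ref{thm:main} shows that a PSK is optimal outside one very short interval and locates its points. Theorem~\ref{thm:two} decides what happens inside the interval. For a quarter of all $M$, the optimal input there has two amplitudes. We also find the exact exponent of the largest loss incurred by staying on the bisectors. The lower bound on $M$ in our results is not explicit.

We take the symmetrization step from \cite{BZE} and use none of its other results. The main estimate combines two classical tools, Darboux's method and the saddle-point method \cite{FS}. The proofs of the lemmas are in the appendices.

\section{System Model}

After normalizing the noise and absorbing the channel gain, the quantizer input is $Z=U+N$, where $N\sim\mathcal{CN}(0,1)$ and $\mathbb E|U|^2\le P$. Thus $P$ is the SNR, written $P'$ in \cite{BZE}. Let $h=\pi/M$. The output is $Y=y\in\mathbb Z/M\mathbb Z$ when $\arg Z\in[2hy-h,\,2hy+h)$. The capacity, in nats, is $C(P)=\sup I(U;Y)$.

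Write $U=\sqrt\alpha e^{i\theta}$, so that $\theta=0$ is a bisector and $\theta=h$ is a boundary. Let $\PSK(\alpha,\theta)$ be the uniform distribution on the $M$ points $\sqrt\alpha e^{i(\theta+2hy)}$. Define
\[
F(z)=2\int_0^\infty te^{-t^2+2tz}\,dt=1+\sqrt\pi\,ze^{z^2}\operatorname{erfc}(-z).
\]
This entire function satisfies
\begin{equation}\label{eq:F}
F(z)=F(-z)+2\sqrt\pi ze^{z^2},\qquad zF'(z)=(1+2z^2)F(z)-1.
\end{equation}
For $\Re z\ge0$ it has the expansion $F(-z)=1/(2z^2)+O(|z|^{-4})$, which may be differentiated. The density of $\arg Z-\theta$ with respect to $d\phi/2\pi$, and its average over a sector, are
\[
f(\phi)=e^{-\alpha}F(\sqrt\alpha\cos\phi),\qquad g(\phi)=\frac1{2h}\int_{-h}^hf(\phi+t)\,dt.
\]
The transition probabilities are $W_y=g(2hy-\theta)/M$. Hence the rate of $\PSK(\alpha,\theta)$ is
\begin{equation}\label{eq:D}
D(\alpha,\theta)=\log M+\sum_yW_y\log W_y=d_0(\alpha)+2\sum_{n\ge1}d_n(\alpha)\cos nM\theta,
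\end{equation}
where $d_n=\langle e^{inM\phi}g\log g\rangle$ and $\langle\cdot\rangle$ is the average over $\phi$. It suffices to consider $\theta\in[0,h]$. We put
\[
D^*(\alpha)=\max_\theta D(\alpha,\theta),\qquad \eps=\sqrt{1+\alpha}/M.
\]
The letters $c$ and $K$ denote positive constants that may change from line to line. They, and all implied constants, are independent of $M$ and $\alpha$.

\section{Capacity-Achieving Input for the Phase-Quantized AWGN Channel}

We first reduce the problem to the concavity of $D^*$. We then study $D$ as a function of the amplitude and of the angle, and finally combine the two.

\subsection{Reduction to mixtures of PSK inputs}

\begin{proposition}\label{prop:env}
For every $M\ge2$, $C$ is the least concave majorant of $D^*$. Let $\mathcal E_M=\{P:C(P)>D^*(P)\}$. If $P\notin\mathcal E_M$, a PSK of power $P$ is optimal. If $P\in\mathcal E_M$, no constant-modulus input is optimal, and a mixture of two PSKs is optimal. Their powers are the endpoints of the component of $\mathcal E_M$ containing $P$.
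\end{proposition}

\begin{proof}
Since $H(Y)\le\log M$, we have $I(U;Y)\le\mathbb E D^*(|U|^2)$. Equality holds for mixtures of optimally rotated PSKs, because they make $Y$ uniform. The function $D^*$ is continuous, is less than $\log M$, and tends to $\log M$. Its least concave majorant $\hat C$ also tends to $\log M$, and is less than $\log M$ by Markov's inequality. So $\hat C$ is strictly increasing, and Jensen's inequality gives $C\le\hat C$.

On each component of $\{\hat C>D^*\}$ the function $\hat C$ is affine, so the component is bounded. Mixing its endpoints attains $\hat C$. Finally, an input with $|U|^2=\alpha\le P$ has rate at most $D^*(\alpha)$, which is less than $\hat C(P)$ when $P\in\mathcal E_M$.
\end{proof}

\subsection{Concavity in the power at a fixed angle}

Let $I_\infty(\alpha)=\langle f\log f\rangle$ be the rate with unquantized phase.

\begin{lemma}\label{lem:I}
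For all $\alpha>0$,
\[
-I_\infty''(\alpha)\ge\frac{1-(1+\alpha)e^{-\alpha}}{4\alpha^2}\ge\max\Big\{\frac{e^{-\alpha}}8,\ \frac{c}{(1+\alpha)^2}\Big\}.
\]
\end{lemma}

\begin{lemma}\label{lem:curv}
For $M\ge4$, $0<\alpha\le M^2$ and all $\theta$, we have $\partial_\alpha^2D(\alpha,\theta)=I_\infty''(\alpha)+O\big(\eps(1+\alpha)^{-2}\big)$.
\end{lemma}

The proofs are in Appendices~\ref{app:I} and~\ref{app:curv}. For small $\delta>0$ and large $M$, the two lemmas give
\begin{equation}\label{eq:conc}
\partial_\alpha^2D(\alpha,\theta)\le-c(1+\alpha)^{-2}\qquad(0<\alpha\le\delta M^2).
\end{equation}
This does not make $D^*$ concave, since a maximum of concave functions can have a convex corner. For the same reason, Jensen's inequality at a fixed angle, as used in \cite[Section III-B]{BZE}, does not exclude inputs whose amplitude depends on the angle.

\subsection{Location of the mass points}

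The best angle is governed by the complex zeros of $F$. Up to a quarter turn, these are the zeros of the derivative of the complex error function tabulated in \cite{FCC}.

\begin{lemma}\label{lem:zero}
$F$ has no zero with $\Re z\le0$ or $\Im z=0$. It has a zero $z_1=x_1+iy_1$ with $x_1,y_1>0$, $\Re z_1^2<0$ and $\Im z_1^2>3\pi/2$. Every zero $z\ne z_1,\bar z_1$ satisfies $|z|>|z_1|$ and $\Re z^2<\Re z_1^2$.
\end{lemma}

The proof is in Appendix~\ref{app:zero}. Numerically, $z_1\approx1.2252+2.5471i$. This and the other decimal approximations marked $\approx$ are not used in any proof. With principal branches, define
\begin{gather*}
\beta=\sqrt{1-\alpha/z_1^2},\qquad w=z_1(1+\beta),\qquad \tau=\arg\beta,\qquad \chi=M\arg w-\tau,\\
\rho=(\sqrt\alpha/|w|)^M,\qquad B=2e^{-\alpha}|\beta|/M^2.
\end{gather*}
Then $\Re\beta\ge1$, $|\beta|\asymp\sqrt{1+\alpha}$, $0\le\tau<\pi/4$ and $|w|>\sqrt\alpha$. For large $\alpha$ we have $w=i\sqrt\alpha\exp(-i\arcsin(z_1/\sqrt\alpha))$, and so
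\begin{equation}\label{eq:w}
\log\frac{|w|}{\sqrt\alpha}=\frac{y_1}{\sqrt\alpha}+O(\alpha^{-3/2}),\qquad
\arg w=\frac\pi2-\frac{x_1}{\sqrt\alpha}+O(\alpha^{-3/2}),\qquad \tau\to\frac\pi2-\arg z_1.
\end{equation}
In particular $\rho\le e^{-c/\eps}$ for all $\alpha$.

A second contribution to $d_1$ comes from a saddle point. Let
\[
E(x)=\tfrac12\big(x+\sqrt{1+x^2}-\arsinh(1/x)\big),\qquad E'(x)=\frac{x+\sqrt{1+x^2}}{2x}>1.
\]
The function $E$ has a unique zero $\gamma$, which lies in $(0.4,0.5)$. For $\alpha\ge M/4$, put
\begin{gather*}
\eta_*=\tfrac12\arsinh(M/\alpha),\qquad\kappa=\sqrt{\alpha^2+M^2},\qquad\lambda=\cosh^2\eta_*=E'(\alpha/M),\\
\Phi=\sqrt{\alpha/\kappa}\,\cosh\eta_*\,e^{-\alpha+ME(\alpha/M)},\qquad\mu=\Phi/(B\rho).
\end{gather*}
For $\alpha<M/4$, put $\mu=0$.

\begin{lemma}\label{lem:harm}
For small $\delta>0$ and large $M$, the following hold.

(i) If $M\le\alpha\le\delta M^2$, or if $\alpha\le M$ and $\mu\ge2$, then $d_1>\sum_{n\ge2}n^2|d_n|$.

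(ii) If $0<\alpha\le M$ and $\mu\le100$, then
\begin{gather}
d_1=B\rho\big(\cos\chi+\mu+O(\eps)\big),\qquad d_2=\tfrac14B\rho^2\big(\cos(2\chi+\tau)+O(\eps)\big),\label{eq:d12}\\
\sum_{n\ge3}n^4|d_n|=O(B\rho^3),\qquad\sum_{n\ge2}n^2|d_n'|=O\big(M(1+\alpha^{-1})B\rho^2\big),\label{eq:dn}\\
\Big|d_1'-\frac{Md_1}{2\alpha}\Big|\le MB\rho\Big(\frac1{4|z_1|^2|\beta|}+O(\eps)\Big).\label{eq:d1p}
\end{gather}
If in addition $\alpha\ge M/4$, then
\begin{equation}\label{eq:mono}
(e^\alpha d_1)'=e^\alpha B\rho\big(\lambda\mu+O(\eps)\big).
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:harm}. When $\alpha$ is of order $M^2$, the sectors near the signal look like parallel strips. Let $\mathcal H(\Delta,x)$ be the entropy of a $\mathcal N(x,1)$ variable rounded to the nearest multiple of $\Delta$.

\begin{lemma}\label{lem:line}
(i) For every $\Delta>0$, the quotient $\partial_x\mathcal H(\Delta,x)/\sin(2\pi x/\Delta)$ extends to a positive continuous function of $x\in\mathbb R$.

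(ii) As a function of $\Delta^2$, $\mathcal H(\Delta,0)$ has a positive second derivative.
\end{lemma}

\begin{proposition}\label{prop:high}
Fix $\delta>0$. For large $M$ and all $\alpha\ge\delta M^2$, the only maximizer of $D(\alpha,\cdot)$ in $[0,h]$ is $0$, and $\partial_\alpha^2D(\alpha,0)<0$.
\end{proposition}

The proofs are in Appendices~\ref{app:line} and~\ref{app:high}.

\subsection{Optimality of a single amplitude level}

Call $\alpha>0$ \emph{regular} if $D(\alpha,\cdot)$ has a unique maximizer in $[0,h]$ and $D^*$ is strictly concave near $\alpha$. Define
\begin{gather*}
\mathcal T=\Big\{0<\alpha\le\delta M^2:|d_1|\le\sum_{n\ge2}n^2|d_n|\Big\},\qquad
\mathcal J=\{\alpha\in[M/4,M]:1/20\le\mu\le3\},\\
P_M=\gamma M-\frac{y_1}{E'(\gamma)}\sqrt{M/\gamma}\approx0.4477M-2.21\sqrt M.
\end{gather*}
On $[M/4,M]$, the definitions and \eqref{eq:w} give
\begin{equation}\label{eq:mu}
\log\mu=ME(\alpha/M)+y_1M/\sqrt\alpha+O(\log M),\qquad(\log\mu)'=\lambda+O(M^{-1/2}).
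\end{equation}
Thus $\mathcal J$ is an interval of bounded length, located at $P_M+O(\log M)$.

\begin{proposition}\label{prop:reg}
For large $M$, every $\alpha\notin\mathcal T\cap\mathcal J$ is regular. For fixed $\nu>0$ and large $M$, so is every $\alpha\in\mathcal T\cap\mathcal J$ with $\cos(2\chi+\tau)\le-\nu$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:high}, applied with $\delta/2$, covers $\alpha\ge\delta M^2$. For smaller $\alpha$, put $v=\cos M\theta$ and write \eqref{eq:D} as
\[
R(\alpha,v)=d_0+2\sum_{n\ge1}d_nT_n(v).
\]
Here the $T_n$ are the Chebyshev polynomials, so $|T_n'|\le n^2$ and $|T_n''|\le n^4$ on $[-1,1]$.

If $\alpha\notin\mathcal T$, then $R_v$ has the sign of $d_1$ on all of $[-1,1]$. Near $\alpha$, the function $D^*$ therefore equals $D(\cdot,0)$ if $d_1>0$ and $D(\cdot,h)$ if $d_1<0$. By \eqref{eq:conc}, $\alpha$ is regular.

Now let $\alpha\in\mathcal T$. Lemma~\ref{lem:harm} gives $\alpha\le M$, $\mu<2$, $d_1=O(B\rho^2)$ and
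\begin{equation}\label{eq:T}
\cos\chi=-\mu+O(\eps).
\end{equation}
Suppose that $\cos(2\chi+\tau)\le-\nu$. Since $(1+\alpha^{-1})\rho=O(\eps)$, equations \eqref{eq:d12}--\eqref{eq:d1p} give, uniformly in $v$,
\[
R_{vv}\le-2\nu B\rho^2\big(1-O(\eps/\nu)\big),\qquad|R_{\alpha v}|\le2MB\rho\Big(\frac1{4|z_1|^2|\beta|}+O(\eps)\Big).
\]
Using $|\beta|\ge1$ and $4|z_1|^4>9\pi^2>88$, we obtain
\begin{equation}\label{eq:hess}
\frac{R_{\alpha v}^2}{|R_{vv}|}\le\frac{e^{-\alpha}}{\nu}\Big(\frac1{88}+O_\nu\big(\eps(1+\alpha)\big)\Big).
\end{equation}
By Lemmas~\ref{lem:I} and~\ref{lem:curv}, the right side is less than $-R_{\alpha\alpha}$ if $\nu=1/2$. The same is true for any fixed $\nu$ if $\alpha\ge M/4$. In either case $R$ has a negative definite Hessian on $V\times[-1,1]$ for some interval $V$ around $\alpha$. Maximizing over $v$ preserves strict concavity, so $\alpha$ is regular.

It remains to treat $\alpha\in\mathcal T\setminus\mathcal J$, where $\mu<1/20$. By \eqref{eq:T}, $2\chi$ is then within $0.11$ of an odd multiple of $\pi$. Hence $\cos(2\chi+\tau)\le-\cos(\pi/4+0.11)<-1/2$, and the preceding argument applies.
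\end{proof}

We can now state the capacity of the system.

\begin{theorem}\label{thm:main}
There are constants $M_0$ and $K_0$ with the following property. For each $M\ge M_0$ there is an interval $J_M$, of length at most $e^{-\sqrt M}$ and within $K_0\log M$ of $P_M$, such that:

(i) For every $P>0$ outside $J_M$,
\[
C(P)=\max_\theta D(P,\theta).
\]
Every optimal input has $|U|^2=P$ almost surely, and $\PSK(P,\theta)$ is optimal for exactly one $\theta=\theta^*(P)\in[0,h]$.

(ii) If $P>P_M+K_0\log M$, then $\theta^*(P)=0$. If $P<P_M-K_0\log M$, then
\[
\theta^*(P)=\begin{cases}0&\text{when }\cos\chi(P)\ge K_0/\sqrt M,\\ \pi/M&\text{when }\cos\chi(P)\le-K_0/\sqrt M.\end{cases}
\]

(iii) For $P\in J_M$, a mixture of at most two PSKs with powers in $J_M$ is optimal.
\end{theorem}

\begin{proof}
On $\mathcal J$, the quantity $e^\alpha B\rho$ varies by a bounded factor, and \eqref{eq:mono} gives $(e^\alpha d_1)'\ge ce^\alpha B\rho$. On $\mathcal T$ we have $d_1=O(B\rho^2)$. Hence $\mathcal T\cap\mathcal J$ lies in an interval $[a_1,a_2]\subset\mathcal J$ of length $O(\rho)$. This length is at most $e^{-2\sqrt M}$, by \eqref{eq:w} together with $y_1^2>|z_1|^2/2>3\pi/4$ and $\gamma<1/2$. By Proposition~\ref{prop:reg}, $D^*$ is strictly concave on $[0,a_1]$ and on $[a_2,\infty)$.

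On $[a_1-1,a_2+1]$, Lemma~\ref{lem:harm} gives
\begin{equation}\label{eq:close}
|D-d_0|+|\partial_\alpha D-d_0'|\le e^{-M/3}.
\end{equation}
The one-sided derivatives of $D^*$ are values of $\partial_\alpha D$, so they too are within $e^{-M/3}$ of $d_0'$. Averaging \eqref{eq:conc} over $\theta$ gives $d_0''\le-c/M^2$ on this interval.

Put $r=e^{-M/4}$ and $J_M=[a_1-r,a_2+r]$. Since $cr/M^2>2e^{-M/3}$, every slope of $D^*$ on $[a_1,a_2+1]$ is smaller than its slopes at $a_1-r$. Likewise, every slope on $[a_1-1,a_2]$ is larger than its slopes at $a_2+r$. Consequently, at each $P\notin J_M$ the function $D^*$ has a tangent line that lies strictly above it at all other points. With Proposition~\ref{prop:env}, this proves (i) and (iii).

For (ii), take $K_0$ large. By \eqref{eq:mu}, $\mu\ge2$ on $(P_M+K_0\log M,M]$, and $\mu\le1/M$ below $P_M-K_0\log M$. Now apply Lemma~\ref{lem:harm} and Proposition~\ref{prop:high}.
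\end{proof}

As $P$ increases from $0$ to $P_M$, the phase $\chi$ moves from $M\arg z_1$ to $\pi M/2-O(\sqrt M)$. Being a unique maximizer, $\theta^*$ is continuous outside $J_M$. It therefore sweeps through $[0,\pi/M]$ at least $(\frac12-\frac1\pi\arg z_1-o(1))M\approx0.14M$ times. In particular, \cite[Theorem 1]{BZE} fails for all large $b$.

When $\theta^*=\pi/M$ and $M$ is even, an $M/2$-PSK formed from alternate points also achieves capacity. Indeed, its symmetries act transitively on the sectors, so it still makes $Y$ uniform.

\section{Suboptimality of Every Constant-Modulus Input}

We now decide whether the interval $J_M$ is needed. Define
\[
\Theta_M=\frac{\pi M}2-x_1\sqrt{\frac M\gamma}-\frac{x_1y_1}{2\gamma^2E'(\gamma)}-\frac\pi4+\frac{\arg z_1}2\approx\frac{\pi M}2-1.831\sqrt M-4.74.
\]

\begin{theorem}\label{thm:two}
Fix $\nu>0$. For all sufficiently large $M$, the following hold.

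(i) If $\cos\Theta_M\ge-1/\sqrt2+\nu$, then Theorem~\ref{thm:main}(i) holds for every $P>0$.

(ii) If $\cos\Theta_M\le-1/\sqrt2-\nu$, then $\mathcal E_M$ is a nonempty interval $(\alpha_1,\alpha_2)\subset J_M$. For $P\in\mathcal E_M$, no constant-modulus input achieves capacity. Capacity is achieved by
\[
\frac{\alpha_2-P}{\alpha_2-\alpha_1}\,\PSK(\alpha_1,\pi/M)+\frac{P-\alpha_1}{\alpha_2-\alpha_1}\,\PSK(\alpha_2,0),
\]
which has an inner ring on the boundaries and an outer ring on the bisectors.
\end{theorem}

\begin{proof}
Substituting $\alpha=P_M+O(\log M)$ into \eqref{eq:w} shows that $\chi+\tau/2=\Theta_M+o(1)$ on $\mathcal J$. Hence, on $\mathcal J$,
\[
\cos(2\chi+\tau)=2\cos^2\Theta_M-1+o(1).
\]

(i) At a point of $\mathcal T\cap\mathcal J$, \eqref{eq:T} gives $\cos\chi<0$. Since $\tau/2<\pi/8$, it follows that $\cos\Theta_M\le\sin(\pi/8)+o(1)$. Together with the hypothesis, this bounds $\cos(2\chi+\tau)$ above by a negative constant. By Proposition~\ref{prop:reg} every $\alpha$ is regular, so $D^*$ is strictly concave.

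(ii) Now $\cos(2\chi+\tau)$ is bounded below by a positive constant, so $R_{vv}>0$ on $\mathcal J\times[-1,1]$. Thus $D^*=\max\{D(\cdot,0),D(\cdot,h)\}$ on $\mathcal J$. Also $\cos\chi\le\cos(5\pi/8)+o(1)<-1/3$ there. By Lemma~\ref{lem:harm}, the function
\[
e^\alpha\big(D(\alpha,0)-D(\alpha,h)\big)=4e^\alpha(d_1+d_3+\cdots)
\]
has a positive derivative on $\mathcal J$. It is negative where $\mu=1/4$ and positive where $\mu=2$. At its unique zero $\alpha^\circ$, the left derivative of $D^*$ is smaller than the right derivative. Hence $\alpha^\circ\in\mathcal E_M$.

On each side of $\alpha^\circ$ the function $D^*$ is strictly concave, so every component of $\mathcal E_M$ contains $\alpha^\circ$. The endpoints of the single component lie in $J_M$, and hence in $\mathcal J$. Proposition~\ref{prop:env} completes the proof.
\end{proof}

\begin{corollary}
The integers $M$ for which no constant-modulus input is optimal at some SNR have natural density $1/4$. There are infinitely many $b$ for which a rotated $2^b$-PSK is optimal at every SNR.
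\end{corollary}

\begin{proof}
By Fej\'er's theorem \cite[Ch.~1]{KN}, a nonzero multiple of $\sqrt M$ is equidistributed modulo $2\pi$ along each residue class modulo $4$. So $\Theta_M$ is equidistributed. The arc $\{\cos\Theta<-1/\sqrt2\}$ has length $\pi/2$ and $\nu$ is arbitrary, which proves the first claim.

If the second claim failed, $\Theta_{2^b}$ would eventually stay in an arc of length less than $2\pi/3$. Put $\xi_b=x_1\sqrt{2^b/\gamma}$, which is congruent to $\Theta_{2^b}-\Theta_{2^{b+2}}$ modulo $2\pi$. Then $\xi_b$ would eventually be at distance less than $2\pi/3$ from $2\pi\mathbb Z$. Since $\xi_{b+2}=2\xi_b$, this forces $\xi_b\in2\pi\mathbb Z$ for all large $b$. That contradicts $\xi_{b+1}=\sqrt2\,\xi_b$.
\end{proof}

Although the bisector PSK is not always optimal, it loses very little.

\begin{corollary}
As $M\to\infty$,
\[
\sup_P\,[C(P)-D(P,0)]=\exp\big(-(3(y_1/2)^{2/3}+o(1))M^{2/3}\big).
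\]
\end{corollary}

\begin{proof}
On $J_M$ the loss is at most $2e^{-M/3}$, by \eqref{eq:close} and the concavity of $d_0$. Elsewhere it is either zero or $O(B\rho)$ with $P\le M$. For $P\le\sqrt M$ we have $\rho\le e^{-cM^{3/4}}$. For $\sqrt M\le P\le M$, \eqref{eq:w} gives $-\log(B\rho)=(1+o(1))(P+y_1M/\sqrt P)$. The minimum of $P+y_1M/\sqrt P$ is $3(y_1M/2)^{2/3}$, attained at $P=(y_1M/2)^{2/3}$. Within $M^{1/3}$ of this point, \eqref{eq:w} provides a $P$ with $\cos\chi=-1$. There $D(P,h)-D(P,0)\ge B\rho$.
\end{proof}

\section{Conclusion}

For every large number of sectors, a correctly rotated PSK achieves capacity at all SNRs outside one short interval. For a quarter of all $M$, that interval contains SNRs at which two amplitudes are necessary.

Two questions remain open. First, we have not computed $M_0$, so the theorems say nothing about any particular small $M$. Second, whether Theorem~\ref{thm:two}(ii) applies to a power of two depends on the binary digits of explicit constants. Numerically, $\cos\Theta_{2^b}<-1/\sqrt2$ for $b=15$ and $b=22$. Without explicit error terms, this does not prove that these quantizers need two rings.

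\appendices

\section{Proof of Lemma~\ref{lem:I}}\label{app:I}

Let $G(z)=e^{-z^2}F(z)$, so that $G=zG'+e^{-z^2}$ and $G''=2e^{-z^2}$. With $s=\sin\phi$ and $z=\sqrt\alpha\cos\phi$, we have $f=e^{-\alpha s^2}G(z)$. Direct differentiation gives
\[
\partial_\alpha f=\partial_\phi\Big[\frac{se^{-\alpha s^2}G'(z)}{2\sqrt\alpha}\Big].
\]
Integrating by parts,
\[
I_\infty'=J+\tfrac12\langle s^2e^{-\alpha s^2}q(z)\rangle,\qquad J=\langle s^2e^{-\alpha s^2}zG'(z)\rangle,\quad q=G'^2/G.
\]
The function $m(\alpha)=\langle s^2f\rangle$ satisfies $J=m-e^{-\alpha}/2$. By the same integration by parts, $m'=-J/\alpha$. Hence $(\alpha m)'=e^{-\alpha}/2$, and
\[
J'=e^{-\alpha}\big(\tfrac12-p\big),\qquad p=\frac{e^\alpha-1-\alpha}{2\alpha^2}\ge\frac14.
\]

Sampford \cite{Sam} proved that the hazard rate $r$ of the standard normal law satisfies $0<r'<1$ and $r''>0$ on $\mathbb R$. A computation gives $\varrho(z):=q/G''=1/r'(-\sqrt2z)$. Thus $\varrho$ is increasing and exceeds $1$. The latter fact means that $G'/G$ is decreasing.

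Now $q'=(G'/G)\,G''\,(2-\varrho)$, where $G''$ is even and $\varrho(0)=\pi/2<2$. It follows that $q'(z)\le q'(-z)$ for $z\ge0$. Pairing $\phi$ with $\pi-\phi$ gives $\langle s^2e^{-\alpha s^2}zq'(z)\rangle\le0$. Since also $q\ge2e^{-z^2}$,
\[
I_\infty''\le J'-\tfrac12\langle s^4e^{-\alpha s^2}q\rangle\le e^{-\alpha}\big(\tfrac12-p-\tfrac38\big)\le-\tfrac12pe^{-\alpha}.
\]
This is the first inequality of the lemma, and the second is elementary. \hfill$\square$

\section{Proof of Lemma~\ref{lem:curv}}\label{app:curv}

First let $\alpha=r^2\le1$. As a function of $r$, the difference $D(r^2,\theta)-I_\infty(r^2)$ is holomorphic and $O(1/M)$ in a fixed complex neighborhood of $[-1,1]$. This is because $g=f+O(h^2)$ there and $D$ is a Riemann sum. The difference is analytic in $U$ and invariant under rotation by $2h$, so for $M\ge4$ it has no $r$ or $r^3$ term. The claim follows from Cauchy's estimates and $\partial_\alpha^2=(\partial_r^2-r^{-1}\partial_r)/(4r^2)$.

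Now let $\alpha\ge1$, $|\phi|\le\pi$ and $t=\sqrt\alpha|\phi|$. We have
\begin{equation}\label{eq:bounds}
f\le K\sqrt\alpha e^{-ct^2},\qquad|\log(f/\sqrt\alpha)|\le K(1+t^2),\qquad|\alpha^{-1/2}\partial_\phi\log f|\le K(1+t).
\end{equation}
Moreover, each derivative $(\alpha\partial_\alpha)^j(\alpha^{-1/2}\partial_\phi)^l\log f$ with $j+l\ge1$ is bounded by a polynomial in $t$. For $|\phi|\le\pi/3$, these facts follow from $\log f=-\alpha\sin^2\phi+\log G(z)$ and $(\log G)^{(j)}(z)=O(z^{-j})$. For $|\phi|\ge\pi/3$ they hold because $t\asymp\sqrt\alpha$.

Fix $\alpha_0\ge1$ and let $\Psi[g]=\alpha^2\partial_\alpha^2\big(g\log(g/\sqrt{\alpha_0})\big)$, evaluated at $\alpha=\alpha_0$. Since $\sum_yW_y=1$ and $\langle f\rangle=1$,
\[
\alpha^2\partial_\alpha^2D=\frac1M\sum_y\Psi[g](2hy-\theta),\qquad\alpha^2I_\infty''=\langle\Psi[f]\rangle.
\]
A shift of $\phi$ by $h$ changes $t$ by $O(\eps)$. The bounds above therefore give
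\[
\Psi[g]-\Psi[f]=O(\eps\sqrt\alpha e^{-ct^2}),\qquad\partial_\phi\Psi[f]=O(\alpha e^{-ct^2}).
\]
So the sum differs from the average by $O(\eps)$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:zero}}\label{app:zero}

For $\Re z>0$ and $\zeta=z^2$, the standard integral for $e^{z^2}\operatorname{erfc}z$ gives
\[
F(-z)=S(\zeta):=\frac2{\sqrt\pi}\int_0^\infty\frac{t^2e^{-t^2}}{t^2+\zeta}\,dt.
\]
For $\Im\zeta>0$ we have $-\Arg\zeta<\Arg S<0$, and so $\Im S<0<\Im(\zeta S)$. Also $F>0$ on $\mathbb R$, and $\Im F(iy)=\sqrt\pi ye^{-y^2}$. This proves the first assertion. The function $F$ does have zeros. Otherwise Hadamard's theorem would make it the exponential of a quadratic, contradicting $F(-x)\sim1/(2x^2)$.

For $z$ in the open first quadrant, put
\[
\Lambda(\zeta)=\zeta+\log(2\sqrt\pi z)-\log S(\zeta).
\]
By \eqref{eq:F}, $F(z)=S(1+e^\Lambda)$ and $\zeta\Lambda'=1/(2S)$. Moreover,
\begin{equation}\label{eq:ImL}
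\Im\zeta<\Im\Lambda<\Im\zeta+3\pi/2.
\end{equation}
Thus the zeros are the points where $\Lambda$ is a positive odd multiple of $i\pi$. As a function of $\log\zeta$, which ranges over a convex strip, $\Lambda$ has a derivative with positive imaginary part. Hence $\Lambda$ is injective.

The value $i\pi$ is not taken. If it were, we could follow the curve $\Lambda=i\pi-s$, $s\ge0$, which must leave every compact subset of the upper half-plane. There are three ways to leave, and each is impossible.
\begin{itemize}
\item Near $[0,\infty)$ we have $\Im\Lambda\le\pi/2+o(1)$.
\item If $\zeta\to\infty$, then \eqref{eq:ImL} and $\Re\Lambda\le0$ force $\Re\zeta\to-\infty$. Then $2\zeta S\to1$ gives $\Im\Lambda\ge3\pi/2-o(1)$.
\item On the negative axis, the formula for $\Im F(iy)$ gives $\Re e^{-\Lambda}=-1/2$. On the curve, however, $e^{-\Lambda}\le-1$.
\end{itemize}

Along a curve $\Lambda=is$ we have
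\[
\frac{d\log|\zeta|}{ds}=-2\Im S>0,\qquad\frac{d\Re\zeta}{ds}=-2\Im(\zeta S)<0.
\]
Start from any zero and decrease $s$ to $3\pi$. The modulus decreases, and $\Im\zeta>3\pi/2$ by \eqref{eq:ImL}, so the curve continues all the way. It ends at the unique point $z_1^2$ with $\Lambda=3\pi i$. The two monotonicity relations give the stated ordering.

Finally, if $\Re z_1^2\ge0$, then $|S|\le1<|2\sqrt\pi z_1e^{z_1^2}|$. This contradicts $F(z_1)=0$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:harm}}\label{app:harm}

Put $k=nM$ with $n\ge1$. Averaging over a sector removes the $k$th harmonic of $f$. So, for any constant $L$,
\begin{equation}\label{eq:int}
d_n=\frac1{2\pi}\int_{-\pi}^\pi g\,(\log g-L)\,e^{ik\phi}\,d\phi.
\end{equation}
We move the contour upward, writing $z=\sqrt\alpha\cos\phi$.

By Lemma~\ref{lem:zero}, there is $Y_0>y_1$ such that $z_1$ and $\bar z_1$ are the only zeros of $F$ with $|\Im z|\le Y_0$. There are no zeros with $\Re z^2\ge0$. We choose in turn a large constant $X\ge Y_0$, a large constant $A$, and a small $\delta$. Steps 1--4 treat $A\le\alpha\le\delta M^2$.

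\emph{Step 1: the region.} Define $\eta_0$ by $\sqrt\alpha\sinh\eta_0=Y_0$. Let $\eta=1$ if $\alpha<M/4$, and $\eta=\eta_*-\kappa^{-1/2}$ otherwise. Then $\eta=O(1)$, $\alpha\eta=O(M)$, and $\sqrt\alpha\,\eta$ is large. Let
\[
\Omega=\{0\le\Im\phi\le\eta_0\}\cup\{0\le\Im\phi\le\eta,\ |\Re\phi|\le\pi/2,\ \Re z^2\ge0\}.
\]
The upper boundary of $\Omega$ consists of a \emph{low part} at height $\eta_0$, two \emph{side arcs} on which $\Re z^2=0$, and a \emph{top} at height $\eta$.

Modulo $2\pi$, the zeros of $f$ in $\Omega$ are $\phi_1$ and $-\bar\phi_1$, where $e^{i\phi_1}=\sqrt\alpha/w$. They satisfy $\eta_0-\Im\phi_1\ge c/\sqrt\alpha$. By \eqref{eq:F}, $F'(z_1)=-1/z_1$, so
\[
f'(\phi_1)=e^{-\alpha}\tan\phi_1=i\beta e^{-\alpha}.
\]

\emph{Step 2: zeros of $g$.} On the part of $\Omega$ with $\Re z\le X$, we have $|\Im z|\le X$. There Taylor's formula gives
\[
e^\alpha g=F(z)+O\big(\eps^2(1+|z|)^{-2}\big),
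\]
while $|F|\ge c(1+|z|)^{-2}$ away from $z_1$ and $\bar z_1$. By Rouch\'e's theorem, $g$ has exactly two zeros in this part. They are simple and lie within $O(\eps^2/\sqrt\alpha)$ of those of $f$.

On the part with $\Re z\ge X$, we have $\Re z^2\ge0$. By \eqref{eq:F},
\[
f=f_0+O(e^{-\alpha}|z|^{-2}),\qquad f_0=2\sqrt\pi ze^{z^2-\alpha}.
\]
Taking $\sqrt\alpha\sin\phi$ as the variable of integration shows that the sector average of $f_0$ is exactly
\[
\frac{\sin h}h\sqrt\pi\,z\,e^{-\alpha\cos^2h\,\sin^2\phi}\int_{-1}^1e^{-pt-z^2t^2\sin^2h}\,dt,\qquad p=\frac\alpha2\sin2h\,\sin2\phi.
\]
Here $z^2\sin^2h$ and $\alpha\sin^2h\,\sin^2\phi$ are $O(\eps^2)$.

We have $|\Im p|\le h\alpha\sinh2\eta$. This is at most $0.91\pi$ if $\alpha<M/4$, and at most $\pi-c\eps$ otherwise. In the strip $|\Im p|\le\pi$,
\[
\Big|\frac{\sinh p}p\Big|\ge\frac{c\,m\,e^{|\Re p|}}{1+|\Re p|},\qquad m=\min\{1,|p^2+\pi^2|\}.
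\]
Therefore
\begin{equation}\label{eq:g}
g=f_0\,\frac{\sinh p}p\Big(1+O\Big(\frac{\eps^2+|z|^{-3}e^{-\Re z^2}}m\Big)\Big).
\end{equation}
Always $m\ge c\eps$. If $\cos(2\Re\phi)\le0$, then $\Re z^2\ge0$ implies $|\Re p|\ge|\Im p|$, so $m\ge c$. If $\cos(2\Re\phi)>0$, then $\Re z^2\ge\alpha/2$. Hence $m\ge c$ unless both $\alpha\ge M/4$ and $\Re z^2\ge\alpha/2$. The relative error in \eqref{eq:g} is thus small, and $g$ has no further zeros in $\Omega$.

The same formulas give $\log g=O(\alpha+M)$ on the upper boundary. We shall take $L=O(\alpha+M)$.

\emph{Step 3: cuts, low part and side arcs.} Cut $\Omega$ vertically from each zero of $g$ up to the low part. The logarithm jumps by $2\pi i$ across a cut. So the cut from the zero $\tilde\phi$ near $\phi_1$ contributes
\[
-e^{ik\tilde\phi}\int_0^{\eta_0-\Im\tilde\phi}g(\tilde\phi+it)e^{-kt}\,dt
\]
to \eqref{eq:int}. We have $g(\tilde\phi+it)=-\beta e^{-\alpha}t(1+O(\eps^2))+O(\alpha e^{-\alpha}t^2)$ and $k(\tilde\phi-\phi_1)=O(n\eps)$. The contribution therefore equals
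\begin{equation}\label{eq:cut}
\frac{e^{-\alpha}\beta}{k^2}\Big(\frac{\sqrt\alpha}w\Big)^k\big(1+O(\eps)\big)e^{O(n\eps)}.
\end{equation}
The other cut gives the same expression with $\bar z_1$ in place of $z_1$. The two main terms add up to
\[
n^{-2}B\rho^n\cos\big(n\chi+(n-1)\tau\big).
\]

On the side arcs $|z|=O(\sqrt\alpha\,\eta)$, so $p=O(1)$. Thus $g=O(\sqrt\alpha e^{-\alpha})$ on the side arcs and on the low part. Together they contribute
\begin{equation}\label{eq:side}
O\big((\alpha+M)\sqrt\alpha\,e^{-\alpha}\rho^ne^{-cn/\eps}\big).
\end{equation}
For $\alpha\le M$, this is $O(\eps B\rho^n)$.

\emph{Step 4: the top.} With $\xi=\Re\phi$, on the top we have
\[
\Re z^2=\alpha\cosh^2\eta-\alpha\cosh2\eta\,\sin^2\xi.
\]
If $\alpha<M/4$, then $\alpha\cosh^2\eta<0.6M$, and the top contributes $O(M^2e^{-\alpha-0.4nM})$. This is $O(\eps B\rho^n)$, because $\rho\ge e^{-M/10}$ when $A$ is large.

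Now let $\alpha\ge M/4$, so that $\sqrt\kappa/M\asymp\eps$ and $\kappa^{-1/2}=O(\eps)$. The point $i\eta_*$ is a saddle point of $-\alpha\sin^2\phi+iM\phi$, with second derivative $-2\kappa$. Write $\phi=i\eta_*+s/\sqrt\kappa$ with $\Im s=-1$. By \eqref{eq:g}, we can choose $L$ so that on the whole top
\begin{gather*}
\log g-L=-iMs/\sqrt\kappa+O(|s|^3),\qquad p-i\pi=O(\eps|s|),\\
|f_0e^{iM\phi}|\le Kf_0(i\eta_*)e^{-M\eta_*}e^{-c|s|^2}.
\end{gather*}
In particular $\sinh p/p=O(\eps|s|e^{K\eps|s|})$. The integrand for $n=1$ is therefore $O(f_0(i\eta_*)e^{-M\eta_*}e^{-c|s|^2})$.

For $|s|\le\eps^{-1/10}$, Taylor expansion gives
\[
f_0e^{iM\phi}=f_0(i\eta_*)e^{-M\eta_*}e^{-s^2}\big(1+O(\eps|s|^3)\big),\qquad
\frac{\sinh p}p=\frac{2i\sqrt\kappa\,s}M\big(1+O(\eps|s|^3)\big).
\]
For $n=1$, the top thus contributes
\begin{equation}\label{eq:top}
\frac{f_0(i\eta_*)e^{-M\eta_*}}{2\pi\sqrt\kappa}\Big(\int_{\mathbb R-i}2s^2e^{-s^2}\,ds+O(\eps)\Big)=\Phi\big(1+O(\eps)\big).
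\end{equation}
For $n\ge2$, it contributes $O(\Phi e^{-(n-1)M\eta})=O(\Phi e^{-c(n-1)/\eps^2})$.

\emph{Step 5: $\alpha\le A$.} Use the variable $\varpi=\sqrt\alpha e^{-i\phi}$, so that $z=(\varpi+\alpha/\varpi)/2$. The function $\Gamma=e^\alpha g$ is holomorphic in $(\varpi,\alpha)$ for $\varpi\ne0$. It equals $F(z)+O(h^2)$ when $\varpi$ and $\alpha/\varpi$ are bounded. We have
\[
e^\alpha\alpha^{-k/2}d_n=\frac1{2\pi i}\oint\Gamma\log\Gamma\;\varpi^{-k-1}\,d\varpi,
\]
taken over a circle just outside $|\varpi|=\sqrt\alpha$.

The identity $|\varpi|^2+\alpha^2|\varpi|^{-2}=2|z^2|+2|z^2-\alpha|$ and Lemma~\ref{lem:zero} show that $w$ and $\bar w$ are the zeros of $F(z)$ of strictly smallest modulus outside this circle. By compactness, the gap to the next zeros is uniform in $\alpha\in[0,A]$. Expand the circle to radius $|w|+c$, with radial cuts from the two zeros of $\Gamma$. The cuts give \eqref{eq:cut} as before. The circle gives $O(\alpha^{k/2}(|w|+c)^{-k})=O(\eps B\rho^n)$.

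\emph{Step 6: conclusion.} If $\alpha\ge M$, then $ME(\alpha/M)\ge3\alpha/4$, so $\Phi\ge ce^{-\alpha/4}$ dominates \eqref{eq:cut} and \eqref{eq:side}. If $\alpha\le M$ and $\mu\ge2$, then $d_1\ge\Phi/3$. In both cases $\sum_{n\ge2}n^2|d_n|$ is an arbitrarily small fraction of $\Phi$. This proves (i).

In case (ii), when $\alpha\ge M/4$ we have $\Phi=O(B\rho)$ and $\rho\ge e^{-K\sqrt M}$. So for $n\ge2$ the top contributes $O(\eps B\rho^n)$. This proves \eqref{eq:d12} and the first part of \eqref{eq:dn}.

For the derivatives, fix $\alpha_0\le M$. Let $\alpha$ range over the complex disc about $\alpha_0$ of radius $1/M$ if $\alpha_0<M/4$, and of radius $1$ otherwise. Keep the region chosen for $\alpha_0$.

Step 5 is unaffected. In Steps 1--4, $z$ is multiplied by $1+O(1/\alpha_0)$, $z^2$ changes by $O(1)$, and $p$ changes by $O(h)$, which is small compared with $\eps$. So all the estimates persist, and $e^\alpha\alpha^{-k/2}d_n$ is holomorphic on the disc. The cut terms are given by \eqref{eq:cut} with $\beta$ and $w$ continued analytically. The term \eqref{eq:top} is multiplied by $e^{(\alpha-\alpha_0)\sinh^2\eta_*}$.

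Cauchy's estimate now gives the second part of \eqref{eq:dn}. It also gives \eqref{eq:d1p}, because
\[
\Big|\frac{w'}w\Big|=\frac1{2|z_1|^2|\beta||1+\beta|}\le\frac1{4|z_1|^2|\beta|}.
\]
Finally, for $\alpha_0\ge M/4$, the factor $\beta(\sqrt\alpha/w)^M$ has relative variation $O(M^{-1/2})$ on the unit disc. Hence, on that disc,
\[
e^\alpha d_1(\alpha)=e^{\alpha_0}B\rho\big(\cos\chi+\mu e^{\lambda(\alpha-\alpha_0)}+O(\eps)\big),
\]
with the parameters on the right taken at $\alpha_0$. This yields \eqref{eq:mono}. \hfill$\square$

\section{Proof of Lemma~\ref{lem:line}}\label{app:line}

Let $\gn$ be the standard normal density, $a=\Delta/2$ and $\omega=\pi/a$. A cell whose center is at distance $x$ from the mean has probability $\gn(x)A(x)$, where $A(x)=\int_{-a}^ae^{xs-s^2/2}\,ds$. The log-ratio of the probabilities of two cells that meet at $x$ is the odd function
\[
\ell(x)=\Delta x+\log A(x-a)-\log A(x+a).
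\]
Integration by parts gives
\begin{equation}\label{eq:A}
xA(x)=2e^{-a^2/2}\sinh ax+2\int_0^ase^{-s^2/2}\sinh sx\,ds.
\end{equation}

(i) Summation by parts gives
\[
\partial_x\mathcal H=-T(x+a),\qquad T(x)=\sum_{n\in\mathbb Z}\gn(x+n\Delta)\,\ell(x+n\Delta).
\]
It therefore suffices to show that $T(x)/\sin\omega x$ extends to a positive continuous function.

By \eqref{eq:A}, $\Im(xA(x))>0$ for $0<\Im x\le\omega$. So $\ell$ is holomorphic on $|\Im x|\le\omega$, where it grows at most linearly. In the upper half of this strip, $\arg A(x)=\Arg(xA(x))-\Arg x$, and both terms lie in $(0,\pi)$. Since $\Delta\omega=2\pi$, it follows that $\Im\ell>0$ on the line $\Im x=\omega$.

Put $q=e^{-2\omega^2}$ and
\[
\vartheta(x)=\sin\frac{\omega x}2\prod_{j\ge1}(1-q^je^{i\omega x})(1-q^je^{-i\omega x}),\qquad
\Pi(\xi)=\prod_{j\ge1}|1-q^{j-1/2}e^{i\omega\xi}|^2.
\]
In the strip, $\vartheta$ vanishes only on $\Delta\mathbb Z$, and its zeros are simple. For real $\xi$,
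\[
\vartheta(\xi+i\omega)=\tfrac i2e^{\omega^2/2-i\omega\xi/2}\,\Pi(\xi).
\]
Hence, for real $x$ and $\zeta=\xi+i\omega$,
\[
\frac{\gn(\zeta)}{\vartheta(\zeta-x)\vartheta(\zeta+x)}=-\frac{4e^{-\omega^2/2}\,\gn(\xi)}{\Pi(\xi-x)\Pi(\xi+x)},
\]
which is real and negative.

Let $2x\notin\Delta\mathbb Z$. Integrate $\gn(\zeta)\ell(\zeta)/(\vartheta(\zeta-x)\vartheta(\zeta+x))$ around the strip. The residues at $\pm x+\Delta\mathbb Z$ add up to $2T(x)/(\vartheta'(0)\vartheta(2x))$. The integrals over the two boundary lines are complex conjugates. Therefore
\[
T(x)=\frac2\pi e^{-\omega^2/2}\,\vartheta'(0)\,\vartheta(2x)\int_{\mathbb R}\frac{\gn(\xi)\,\Im\ell(\xi+i\omega)}{\Pi(\xi-x)\Pi(\xi+x)}\,d\xi.
\]
The integral, $\vartheta'(0)$ and $\vartheta(2x)/\sin\omega x$ are all positive and continuous in $x$. This proves (i).

(ii) Let $t_n=(n+\frac12)\Delta$ and $m_n=\ell(t_n)/(\Delta t_n)>0$. Summation by parts gives
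\[
\frac{\partial\mathcal H(\Delta,0)}{\partial(\Delta^2)}=-\frac V2,\qquad V=\frac1\Delta\sum_nt_n^2\,\gn(t_n)\,m_n.
\]
We must show that $V'(\Delta)<0$.

We first show that $m_n$ is nonincreasing in $\Delta$. By symmetry, take $n\ge0$. Put $s=\Delta^2$. Let $H_u$ be the differential entropy of the density proportional to $e^{-st^2/2}$ on $[u-\frac12,u+\frac12]$. Then
\[
\frac d{ds}\frac{\ell(t_n)}s=\frac{H_{n+1}-H_n}{s^2},\qquad\frac{dH_u}{du}=-\frac{s^2}2\operatorname{Cov}(t,t^2).
\]
The covariance equals $\frac12\mathbb E(t-t')^2(t+t')$, where $t'$ is an independent copy of $t$. For $u\ge0$, the pairs with both points in the part of the interval that is symmetric about $0$ cancel. All other pairs have $t+t'\ge0$. So $H_u$ is nonincreasing for $u\ge0$, which proves the claim.

Consequently,
\[
\Delta^2V'\le\sum_n\psi(t_n)\,m_n,\qquad\psi(t)=t^2(1-t^2)\,\gn(t).
\]
If $\Delta\ge2$, no term is positive and some are negative.

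Let $\Delta<2$. By \eqref{eq:A}, $A$ is a positive mixture of the functions $\sinh(sx)/x$ with $s\le a$. So $0\le A'/A\le a^2x/3$ for $x\ge0$, and hence $2/3\le m_n\le1$. The Fourier transform of $\psi$ is $-(\xi^4-5\xi^2+2)e^{-\xi^2/2}$. Its absolute value decreases for $\xi\ge\pi$ and is less than $0.37$ at $\xi=\pi$. As $\omega>\pi$, Poisson summation gives $\Delta\sum_n\psi(t_n)<-1.2$.

Moreover, $\psi\le0.1$, and $\psi$ is positive only inside $(-1,1)$. So $\Delta\sum_n\max\{\psi(t_n),0\}\le0.1(2+\Delta)\le0.4$. Altogether,
\[
\Delta\sum_n\psi(t_n)\,m_n\le\tfrac23(-1.2)+\tfrac13(0.4)<0.
\]
This proves (ii). \hfill$\square$

\section{Proof of Proposition~\ref{prop:high}}\label{app:high}

Put $L=\alpha h^2$. We treat $L\ge L_0$, for a large constant $L_0$, and then the remaining compact range.

\emph{The range $L\ge L_0$.} Index the sectors by $-M/2<y\le M/2$. Let $0\le\theta\le h/2$, and let $\partial$ be either $h^{-2}\partial_\alpha$ or $(\alpha h)^{-1}\partial_\theta$. Then
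\[
\partial^2D=\sum_y\Big(\partial^2W_y\,\log W_y+\frac{(\partial W_y)^2}{W_y}\Big).
\]
Differentiating $\log f=-\alpha\sin^2\phi+\log G(z)$ gives, for $|\phi|\ge h/2$,
\[
\partial f/f=O((\phi/h)^2),\qquad\partial^2f/f=O((\phi/h)^4).
\]
It also gives $\partial^2f/f\ge c$ for $h/2\le|\phi|\le7h/2$.

The probability of a sector at distance $d$ from $U$ is at most $e^{-d^2}$. Hence
\[
W_{\pm1}\le e^{-L/5},\qquad\sum_{|y|\ge2}y^4W_y^{0.9}=O(e^{-3L}).
\]
The bound $f\ge f_0$ on $[h,1.1h]$ gives $W_1\ge e^{-2L}$.

The terms $y=\pm1$ therefore contribute at most $(K-cL)(W_1+W_{-1})$. The terms $|y|\ge2$ contribute $O(e^{-3L})$. Since $W_0=1-\sum_{y\ne0}W_y$, the term $y=0$ contributes $O\big((W_1+W_{-1})^2\big)$. So $\partial^2D<0$. This proves the concavity in $\alpha$. As $D$ is even in $\theta$, it also proves that $D(\alpha,\theta)<D(\alpha,0)$ for $0<\theta\le h/2$.

For $h/2\le\theta\le h$, the bound $f\ge f_0$ on $[0.5h,0.55h]$ gives $e^{-L/3}\le W_1\le1/2$. The output entropy is then at least $e^{-L/3}\log2$. At $\theta=0$ it is $O(\sum_{y\ne0}W_y^{0.9})=O(e^{-0.8L})$, which is smaller.

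\emph{The range $\pi^2\delta\le L\le L_0$.} Here $\Delta=2h\sqrt{2\alpha}$ stays in a compact subset of $(0,\infty)$. As $M\to\infty$, the density of $\sqrt{2\alpha}\,(\arg Z-\theta)$ converges locally uniformly to $\gn$, together with its derivatives in that variable and in $\log\alpha$. The bounds \eqref{eq:bounds}, and those stated after them, dominate the tails by a Gaussian. Hence
\[
\log M-D(\alpha,\theta)\longrightarrow\mathcal H\big(\Delta,\ \Delta\theta/(2h)\big)
\]
uniformly, with two derivatives in $(\Delta,\theta/h)$.

Both sides have zero $\theta$-derivative at $\theta=0$ and $\theta=h$. So their $\theta/h$-derivatives, divided by $\sin M\theta$, also converge uniformly. Lemma~\ref{lem:line}(i) now gives $\partial_\theta D<0$ on $(0,h)$. Since $\Delta^2$ is proportional to $\alpha$, Lemma~\ref{lem:line}(ii) gives $\partial_\alpha^2D(\alpha,0)<0$. \hfill$\square$

\end{document}
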